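\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Co-evolving networks and recursive trees]{Co-evolving dynamic networks through the random recursive tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
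Banerjee, Bhamidi and Huang studied growing trees in which each newcomer samples a uniform vertex, walks a random number of steps towards the root, and attaches where it stops. Their main theorem identifies the fringe limit of these trees and shows that its nature changes when the mean number of steps exceeds one. We give a short elementary proof. The sampled vertices define a random recursive tree, and every proper fringe subtree of the network is a fixed function of the corresponding marked fringe subtree of that tree. Convergence then follows from an exact count and the bounded differences inequality. It holds almost surely and needs no moment assumption. The same representation gives short proofs of their theorems on degree tails, condensation, height and PageRank, without urn models, multitype branching processes or Perron--Frobenius theory.
\end{abstract}
\maketitle

\section{Introduction}

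\subsection{Motivation}
When a network grows by local exploration, the chance that a vertex gains a link depends on much more than its degree. Banerjee, Bhamidi and Huang \cite{BBH} introduced a class of random trees of this kind. Their main theorem \cite[Theorem 3.3]{BBH} describes the subtree below a typical vertex and divides the models into a fringe and a non-fringe regime. Their other results are organized around this division.

The obstacle in their proof is that a vertex acquires children through the activity of all its descendants, so vertices do not reproduce independently. They overcome it by approximating future birth times, estimating conditional first and second moments in continuous time, bounding the overlap of subtrees, and transferring the result to discrete time.

All of these steps can be avoided. Join each newcomer to the vertex where its walk \emph{starts}, and record the length of the walk as a mark. The result is a random recursive tree with independent marks. Two observations then prove the theorem.
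\begin{enumerate}[\upshape (a)]
\item \textbf{Fringes are functions of fringes.} The subtree of the network below a non-root vertex is determined by the marked subtree of the recursive tree below the same vertex.
\item \textbf{Fringes of the recursive tree are easy to count.} The expected number of copies of a given marked tree is explicit, and changing the choices of one vertex changes the number of copies by at most two.
\end{enumerate}

\noindent\textbf{Organization of the paper:} Sections \ref{sec:model} and \ref{sec:not} give the definitions. Section \ref{sec:res} states the results and discusses earlier work. The complete proof of the main theorem, Theorem \ref{thm:fringe}, is in Sections \ref{sec:found} and \ref{sec:local}. Sections \ref{sec:deg}--\ref{sec:pr} prove the other theorems of \cite[Section 3]{BBH}. No result of \cite{BBH} is used in any proof.

\subsection{Model definition}\label{sec:model}
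Let $Z$ have law $\vp=(p_k)_{k\ge0}$ on the non-negative integers. For $j\ge1$, let $U_j$ be uniform on $\{v_0,\dots,v_{j-1}\}$ and let $Z_j\sim\vp$, all independently. The tree $\cT_0$ consists of the root $v_0$. To obtain $\cT_j$ from $\cT_{j-1}$, walk $Z_j$ steps from $U_j$ towards the root, stopping early if the root is reached, and make $v_j$ a child of the endpoint.

The case $p_0=1$ is the random recursive tree. Bernoulli laws give affine preferential attachment, and geometric laws give attachment proportional to PageRank \cite{CM}.

\section{Notation and initial constructions}\label{sec:not}

\subsection{Mathematical notation}
For a finite rooted tree $\bt$, we write $|\bt|$ for its number of vertices and $d(v)$ for the depth of a vertex $v$. The \emph{fringe} $\bt^v$ is the subtree formed by $v$ and its descendants. The \emph{line} of $v$ is the path from the root to $v$, with both ends included.

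A random variable $X$ has \emph{tail exponent in $[a,b]$} if
\[
-b\le\liminf_{x\to\infty}\frac{\log\pr(X\ge x)}{\log x}\le\limsup_{x\to\infty}\frac{\log\pr(X\ge x)}{\log x}\le-a .
\]
If $a=b$, we say that $X$ has tail exponent $a$.

\subsection{Continuous time models}
Give every vertex a rate one Poisson clock. When the clock of $u$ rings, a newcomer starts its walk at $u$. This defines a process $\cT(t)$ started from $v_0$, and $\cT_n=\cT(\sigma_n)$, where $\sigma_n$ is the birth time of $v_n$. The size $|\cT(t)|$ is a Yule process, so $e^{-t}|\cT(t)|$ converges a.s.\ to a limit in $(0,\infty)$ \cite[Chapter III]{AN}. In particular,
\begin{equation}\label{eq:clock}
\sigma_n-\log n\quad\text{converges a.s.\ to a finite limit.}
\end{equation}

The \emph{killed} process $\cT^*(t)$ has the same dynamics, except that a newcomer starting at $u$ is discarded if its walk length exceeds $d(u)$. Let $\cP_h(t)$ be the number of vertices of depth $h$ in $\cT^*(t)$. Let $\tau$ be an independent exponential variable of mean one. We write $\pi_\vp$ for the law of $\cT^*(\tau)$ as an unlabelled rooted tree, and $D=\cP_1(\tau)$ for its root degree.

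\subsection{Fringe convergence}
The empirical fringe law of $\cT_n$ is
\[
\pi_n(\bt)=\frac1{n+1}\#\{v\in\cT_n:\cT_n^v=\bt\},
\]
where trees are compared up to rooted isomorphism. Let $Q(\bs,\bt)$ be the number of children of the root of $\bs$ whose fringe is $\bt$. Following Aldous \cite{Ald}, a probability measure $\pi$ on finite rooted trees is a \emph{fringe distribution} if $\pi Q=\pi$, where $\pi Q(\bt)=\sum_\bs\pi(\bs)Q(\bs,\bt)$.

\section{Results}\label{sec:res}

Let $f(s)=\E[s^Z]$, and let $q_*$ be the smallest solution of $f(q)=q$ in $[0,1]$. This is the extinction probability of the Galton--Watson process with offspring law $\vp$. If $p_1\ne1$, then $q_*=1$ exactly when $\E[Z]\le1$ \cite[Chapter I]{AN}.

\subsection{Local weak convergence}
The main theorem is the following form of \cite[Theorem 3.3]{BBH}.

\begin{theorem}[Fringe convergence]\label{thm:fringe}
Let $\vp$ be arbitrary.
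\begin{enumerate}[\upshape (a)]
\item Almost surely, $\pi_n\to\pi_\vp$ in total variation. In particular, for each $k\ge0$, the proportion of vertices of degree $k+1$ converges a.s.\ to $\pr(D=k)$.
\item The law $\pi_\vp$ is a fringe distribution if and only if $q_*=1$.
\item We have $\E[D]=q_*$ and $\E|\cT^*(\tau)|=1/(1-q_*)\in[1,\infty]$.
\end{enumerate}
Thus, if $\E[Z]\le1$ and $p_1\ne1$, then $\pi_\vp$ is a fringe distribution, $\E[D]=1$ and $\E|\cT^*(\tau)|=\infty$. If $\E[Z]>1$, then $\pi_\vp$ is not a fringe distribution, $\E[D]<1$ and $\E|\cT^*(\tau)|<\infty$.
\end{theorem}

\begin{rem}
In \cite{BBH} the convergence is in probability and $\E[Z]<\infty$ is assumed. The case $p_1=1$ has to be excluded from the dichotomy there as well: the network is then a star and $D=0$, although $\E[Z]=1$.
\end{rem}

\begin{rem}[Earlier work]
For geometric $\vp$, Mehrabian and Wormald \cite{MW} encoded the \emph{depths} in the network by a random recursive tree with edge weights. The corresponding branching random walk is used in \cite{BBH} to study the height. That paper also observes that a non-root fringe evolves as $\cT^*$. Our proof applies the encoding to whole subtrees, which turns this observation into a pathwise identity.

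The fringe limit of the unmarked recursive tree is due to Aldous \cite{Ald}. The unmarked version of the mean formula \eqref{eq:mean} is also known; see Devroye \cite{Dev} and Holmgren and Janson \cite{HJ}. We prove the marked statements directly. In a related spirit, Dey, Maitra, Manthripragada and Terlov \cite{DMMT} construct the local limit of a duplication--divergence graph by marking the limit of the recursive tree.
\end{rem}

Most of the remaining results need a non-degeneracy condition. The finite mean and aperiodicity assumptions of \cite{BBH} are not needed.

\begin{ass}\label{ass}
$p_0>0$ and $p_0+p_1<1$.
\end{ass}

Under this assumption, the function
\[
g(s)=f(s)/s=p_0/s+p_1+p_2s+\cdots,\qquad s>0,
\]
is lower semicontinuous, is strictly convex where finite, and tends to infinity at $0$ and at $\infty$. Let $s_0$ be its unique minimizer and put $R=1/g(s_0)$. These are the constants of \cite{BBH}. Since $g(q_*)=g(1)=1$ and $g'(1-)=\E[Z]-1$, we have $g\ge1$ on $(0,q_*]$, and there are two cases.
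\begin{itemize}
\item If $\E[Z]\le1$, then $s_0\ge1$ and $R\ge1$, with $R=1$ exactly when $s_0=1$. Put $R_-=R$.
\item If $\E[Z]>1$, then $0<q_*<s_0<1$ and $R>1$. Put $R_-=R\wedge\frac{\log q_*}{\log s_0}>1$.
\end{itemize}

\begin{theorem}[Degree tail]\label{thm:deg}
Under Assumption \ref{ass}, $D$ has tail exponent in $[R_-,R]$. In particular, it has tail exponent $R$ when $\E[Z]\le1$.
\end{theorem}

\subsection{Condensation and fixed vertex degree asymptotics}
Let $\deg(v,n)$ be the degree of $v$ in $\cT_n$.

\begin{theorem}[Root and fixed vertex degrees]\label{thm:fixed}\leavevmode
\begin{enumerate}[\upshape (a)]
\item For every $\vp$, $\deg(v_0,n)/n\to1-q_*$ in $L^1$.
\item Let Assumption \ref{ass} hold, and suppose that $k\ge1$ or $\E[Z]\le1$. Then almost surely $\deg(v_k,n)\ge n^{1/R-o(1)}$ and $\deg(v_k,n)=O(n^{1/R})$.
\end{enumerate}
\end{theorem}

The upper bound in (b) removes a factor $(\log n)^{1+\delta}$ from the bound in \cite{BBH}.

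\subsection{Height asymptotics}
Let $\kappa(s)=g(s)/\log(1/s)$ for $s\in(0,1)$. We check in Section \ref{sec:height} that $\kappa$ has a unique minimizer $s^*$.

\begin{theorem}[Height]\label{thm:height}
Under Assumption \ref{ass}, the height $\cH_n$ of $\cT_n$ satisfies, almost surely,
\[
\frac{\cH_n}{\log n}\longrightarrow\kappa(s^*\wedge q_*)=
\begin{cases}\min_{0<s<1}\kappa(s)&\text{if }s^*\le q_*,\\ 1/\log(1/q_*)&\text{if }s^*>q_*.\end{cases}
\]
\end{theorem}

\subsection{PageRank asymptotics}
Fix a damping factor $c\in(0,1)$. The graph normalized PageRank of $v$ in $\cT_n$ is
\[
R_{v,c}(n)=(1-c)\sum_{u\in\cT_n^v}c^{\,d(u)-d(v)}.
\]
Let $\cR_c=(1-c)\sum_{h\ge0}c^h\cP_h(\tau)$ be the same quantity for the root of $\cT^*(\tau)$.

\begin{theorem}[PageRank]\label{thm:pr}
For every $\vp$, the empirical law of $(R_{v,c}(n))_{v\in\cT_n}$ converges a.s.\ in total variation to the law of $\cR_c$. Under Assumption \ref{ass}, the following also hold.
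\begin{enumerate}[\upshape (a)]
\item Let $cs_0\le1$, which is automatic when $\E[Z]>1$. Then $\cR_c$ has tail exponent in $[R_-,R]$. If $k\ge1$ or $\E[Z]\le1$, then a.s.\ $R_{v_k,c}(n)\ge n^{1/R-o(1)}$ and $R_{v_k,c}(n)=O(n^{1/R})$.
\item Let $cs_0>1$. Then $\cR_c$ has tail exponent $1/(cf(1/c))$. For every $k\ge0$, the ratio $R_{v_k,c}(n)/n^{cf(1/c)}$ converges a.s.\ to a limit in $(0,\infty)$.
\item For every $\eps>0$, $\pr\big(R_{v_0,c}(n)/n\ge c(1-c)(1-q_*)-\eps\big)\to1$.
\end{enumerate}
\end{theorem}

\begin{rem}[Sources of the other arguments]
We retain several ideas from \cite{BBH}: the link between level sizes and hitting times, the weighted level sums and their supermartingale property, and the exponential tilt and second moment bound used for Theorem \ref{thm:pr}(b). The many-to-one formula is standard \cite{Shi}. Lower bounds through embedded Galton--Watson processes are classical for branching random walks \cite{Big}, and are used for the height in \cite{MW}.

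The savings are as follows. Condensation follows from Fatou's lemma, in place of a branching process with infinitely many types. A scalar fixed point equation replaces the truncated urns and their Perron--Frobenius eigenvalues. One moment estimate covers both regimes, and one argument covers all cases of the height theorem.
\end{rem}

\section{Proofs: Technical foundations}\label{sec:found}

We first express the fringes of the network in terms of a marked recursive tree. We then use this to compute the expected level sizes of $\cT^*$.

\subsection{The selection tree}
A \emph{marked tree} is a finite rooted tree with a non-negative integer mark $z(v)$ on each non-root vertex $v$, together with a total order of the vertices (the order of birth) in which every vertex precedes its descendants. Up to isomorphism there are countably many marked trees. A fringe of a marked tree inherits the order and the marks, \emph{except that the mark of its root is erased}.

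The \emph{selection tree} $\cY_n$ is the marked tree on $v_0,\dots,v_n$ in which $v_j$ is joined to $U_j$ and has mark $Z_j$. We say ``mother'' and ``daughter'' in marked trees, and keep ``parent'' and ``child'' for the network. In the continuous time version $\cY(t)$, every vertex bears daughters at rate one, with independent marks.

Given a marked tree $\by$, build a rooted tree $\Phi(\by)$ as follows. Keep the root, and examine the other vertices in order of birth. Keep $v$ if its mother has been kept and has depth at least $z(v)$ in the tree built so far. In that case, attach $v$ to the vertex $z(v)$ steps above its mother in that tree. This is the rule of the killed process, so we may take
\[
\cT^*(t)=\Phi(\cY(t))\subseteq\cT(t).
\]

\begin{lemma}\label{lem:key}
For every $v\ne v_0$ in $\cT_n$, we have $\cT_n^v=\Phi(\cY_n^v)$.
\end{lemma}

\begin{proof}
Both sides equal $\{v\}$ when $v$ is born. Walks only move towards the root, and they are not stopped early at $v$, because $v\ne v_0$. Hence a later vertex $v_j$ joins the fringe of $v$ exactly when $U_j$ lies in that fringe at distance at least $Z_j$ from $v$. It then attaches $Z_j$ steps above $U_j$. This is the rule defining $\Phi$, so the identity follows by induction on $n$.
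\end{proof}

\subsection{The associated random walk}
Give the vertices of $\cY(t)$ positions by setting $S(v_0)=0$ and $S(v_j)=S(U_j)+1-Z_j$. By induction, $\Phi$ keeps $v$ exactly when $S>0$ at all non-root vertices of the line of $v$ in $\cY(t)$, and then $v$ has depth $S(v)$ in $\cT^*(t)$.

Let $(S_n)$ be a random walk from $0$ with steps distributed as $1-Z$. The expected size of generation $n$ of $\cY(t)$ is the volume $t^n/n!$ of $\{0<t_1<\dots<t_n\le t\}$. The marks are independent of the genealogy. So, writing $S[v]$ for the sequence of positions along the line of $v$, we have the many-to-one formula
\begin{equation}\label{eq:mto}
\E\sum_{v\in\cY(t)}F(S[v])=\sum_{n\ge0}\frac{t^n}{n!}\,\E F(S_0,\dots,S_n),\qquad F\ge0.
\end{equation}
Let $T_h=\inf\{n\ge0:S_n=h\}$, and put $\chi(\lambda)=\sum_{n\ge1}\lambda^{-n}\pr(T_1=n)\in[0,\infty]$ for $\lambda>0$.

\begin{lemma}\label{lem:walk}
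We have $\int_0^\infty\lambda e^{-\lambda t}\,\E\cP_h(t)\,dt=\chi(\lambda)^h$. In particular, $\E\cP_h(\tau)=q_*^h$.
\end{lemma}

\begin{proof}
The walk moves up by at most one at each step. Reversing the order of its first $n$ steps therefore gives
\[
\pr(S_1,\dots,S_n>0,\ S_n=h)=\pr(S_0,\dots,S_{n-1}<h,\ S_n=h)=\pr(T_h=n).
\]
By \eqref{eq:mto}, the integral equals $\sum_n\lambda^{-n}\pr(T_h=n)$. This is $\chi(\lambda)^h$, because $T_h$ is distributed as a sum of $h$ independent copies of $T_1$. Finally, $1-S_n$ is the number of vertices waiting to be visited after $n$ steps of the usual exploration of a Galton--Watson tree with offspring law $\vp$. Thus $T_1$ is the size of that tree, and $\chi(1)=q_*$.
\end{proof}

\section{Proofs: Local weak convergence}\label{sec:local}

We use McDiarmid's inequality \cite{McD}: if a function $F$ of $n$ independent variables changes by at most $b$ when any one variable is altered, then $\pr(|F-\E F|\ge x)\le2e^{-2x^2/(nb^2)}$ for $x>0$.

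Let $\nu$ be the law of the marked tree $\cY(\tau)$, and let $N_n(\by)=\#\{1\le i\le n:\cY_n^{v_i}=\by\}$.

\begin{prop}\label{prop:count}
For every marked tree $\by$, every $n\ge1$ and every $\eps>0$,
\begin{gather}
\E N_n(\by)=(n+1)\,\nu(\by)\,\mathbf 1\{|\by|\le n\},\label{eq:mean}\\
\pr\big(|N_n(\by)-\E N_n(\by)|\ge\eps n\big)\le2e^{-\eps^2n/2}.\label{eq:conc}
\end{gather}
\end{prop}

\begin{proof}
Let $k=|\by|$. We may assume $k\le n$, since otherwise $N_n(\by)=0$. Let $w$ be the product of $p_{z(v)}$ over the non-root vertices $v$ of $\by$.

While $\cY(\cdot)$ has $j$ vertices, their $j$ clocks and $\tau$ are equally likely to ring first. The event $\cY(\tau)=\by$ prescribes the winner for each $j=1,\dots,k$, as well as the marks. So $\nu(\by)=w/(k+1)!$.

To have $\cY_n^{v_i}=\by$, where $1\le i\le n-k+1$, first choose the other $k-1$ vertices of this fringe among $v_{i+1},\dots,v_n$. Their mothers and marks are then prescribed. The remaining vertices born after $v_i$ must choose mothers outside the fringe, and they have $i,i+1,\dots,n-k$ choices in turn. Therefore
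\[
\pr(\cY_n^{v_i}=\by)=w\binom{n-i}{k-1}\frac{i(i+1)\cdots(n-k)}{(i+1)(i+2)\cdots n}
=w\,\frac{(n-k)!}{n!}\;i\binom{n-i}{k-1}.
\]
Sorting the $(k+1)$-subsets of $\{0,\dots,n\}$ by their second smallest element shows that $\sum_i i\binom{n-i}{k-1}=\binom{n+1}{k+1}$. Hence $\E N_n(\by)=(n+1)w/(k+1)!$, which is \eqref{eq:mean}.

Now view $N_n(\by)$ as a function of the independent pairs $(U_j,Z_j)$, $1\le j\le n$. Altering the $j$th pair can change $\cY_n^v$ only if $v$ is on the line of the old mother or of the new mother of $v_j$. Fringe sizes strictly decrease along a line. So, both before and after the alteration, each of these two lines has at most one vertex with fringe $\by$. Thus $N_n(\by)$ changes by at most $2$, and McDiarmid's inequality gives \eqref{eq:conc}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:fringe}]
(a) By Proposition \ref{prop:count} and the Borel--Cantelli lemma, almost surely $N_n(\by)/n\to\nu(\by)$ for all $\by$. Both $N_n/n$ and $\nu$ are probability mass functions on a countable set, so the convergence holds in total variation. Such convergence is preserved by any map, and we apply $\Phi$. The image of $\nu$ is $\pi_\vp$. By Lemma \ref{lem:key}, the image of $N_n/n$ is the empirical law of the non-root fringes of $\cT_n$, which is within $1/(n+1)$ of $\pi_n$. The claim on degrees follows because a non-root vertex with $k$ children has degree $k+1$.

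(c) By Lemma \ref{lem:walk}, $\E[D]=q_*$ and $\E|\cT^*(\tau)|=\sum_{h\ge0}q_*^h$.

(b) Each vertex of $\cT_n$ has at most one parent, so $\pi_nQ(\bt)\le\pi_n(\bt)$ for all $\bt$. By (a) and Fatou's lemma, $\pi_\vp Q\le\pi_\vp$. The two sides have total masses $\E[D]=q_*$ and $1$, so they are equal exactly when $q_*=1$.
\end{proof}

\section{Proofs: Degree distribution asymptotics}\label{sec:deg}

From now on Assumption \ref{ass} holds, except in proofs of statements made for every $\vp$.

We use two classical facts about a Galton--Watson process $(G_j)$ with $G_0=1$, offspring mean $m>0$ and finite offspring variance $b$ \cite[Chapter I]{AN}. First, if $m>1$, then $G_j/m^j$ converges a.s., and the limit is a.s.\ positive on survival. Second, $\operatorname{Var}(G_j/m^j)=b\sum_{i=2}^{j+1}m^{-i}$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:gw}
\pr(G_j>0)\ge\Big(1+b\sum_{i=2}^{j+1}m^{-i}\Big)^{-1}.
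\end{equation}
Such processes will arise from the branching property of $\cY$. At a fixed time, each vertex present founds a \emph{family}, consisting of itself, its later daughters and all their descendants. Given the past, these families are independent copies of $\cY(\cdot)$, with positions measured from the founder.

For $s>0$, put
\[
W_s(t)=\sum_{v\in\cT^*(t)}s^{-d(v)},\qquad \widetilde W_s(t)=\sum_{v\in\cT(t)}s^{-d(v)}\ge W_s(t).
\]

\begin{prop}\label{prop:W}\leavevmode
\begin{enumerate}[\upshape (i)]
\item If $g(s)<\infty$, then $e^{-g(s)t}W_s(t)$ is a non-negative supermartingale, and so converges a.s.\ to a finite limit. If also $s\ge1$, the same holds for $e^{-g(s)t}\widetilde W_s(t)$.
\item If $\theta\ge1$, $\theta g(s)<1$ and $s^\theta>q_*$, then $\E[W_s(\tau)^\theta]<\infty$.
\item Almost surely, $\liminf_{t\to\infty}t^{-1}\log\cP_1(t)\ge1/R$.
\end{enumerate}
\end{prop}

\begin{proof}
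(i) When the clock of $u$ rings, $W_s$ increases by at most $s^{-(d(u)+1-Z)}$, which has mean $g(s)s^{-d(u)}$. So the drift of $W_s$ is at most $g(s)W_s$. If $s\ge1$, the same is true of $\widetilde W_s$, because the newcomer has depth at least $d(u)+1-Z$ in $\cT$. Stop the process when the tree has $K$ vertices, so that values and jump rates are bounded. The stopped discounted process is a supermartingale, and Fatou's lemma lets us send $K\to\infty$.

(ii) Choose $\theta'>\theta$ with $\theta'g(s)<1$. There is a constant $C\ge1$ such that
\[
(w+y)^\theta-w^\theta\le\theta'w^{\theta-1}y+Cy^\theta\qquad(w,y>0).
\]
Indeed, the first term suffices when $y/w$ is small, and the second suffices otherwise. Sum this inequality over the jumps of $W_s$, stopped as in (i). A jump $y$ of $W_s$ is a jump $y^\theta$ of $W_{s^\theta}$. By the drift bound, the $\theta$th moment $M(t)$ of the stopped process therefore satisfies
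\begin{equation}\label{eq:mom}
M(t)\le C\,\E W_{s^\theta}(t)+\theta'g(s)\int_0^tM(r)\,dr .
\end{equation}
Integrating against $e^{-t}dt$ and using Lemma \ref{lem:walk}, we get
\[
\E M(\tau)\le C\sum_{h\ge0}(q_*/s^\theta)^h+\theta'g(s)\,\E M(\tau).
\]
Since $M$ is bounded, this gives a bound on $\E M(\tau)$ that does not depend on $K$. Now let $K\to\infty$.

(iii) After a first step $1-Z$, the walk must climb $Z$ levels to reach $1$. Hence $\lambda\chi(\lambda)=f(\chi(\lambda))$. Also $\chi(\lambda)>0$, since $p_0>0$. So if $\chi(\lambda)$ is finite, then $\lambda=g(\chi(\lambda))\ge1/R$. By Lemma \ref{lem:walk},
\begin{equation}\label{eq:div}
\int_0^\infty e^{-\lambda t}\,\E\cP_1(t)\,dt=\infty\qquad\text{for }0<\lambda<1/R.
\end{equation}

Let $A(t)\ge1$ count the vertices $v\in\cY(t)$ such that $S(v)=0$ and $S\ge0$ along the line of $v$. The root of $\cY$ bears daughters of mark $0$ at rate $p_0$. Each starts an independent copy of the non-decreasing process $A$, and $\cP_1$ is the sum of these copies. In particular, $\E\cP_1(t)\le t\,\E A(t)$.

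Fix $0<a<1/R$. By \eqref{eq:div}, there is $L>0$ with $m:=\E A(L)>e^{aL}$. By the branching property, $(A(jL))_{j\ge0}$ dominates a Galton--Watson process with offspring distributed as $A(L)$. Since $1\le A(L)\le|\cY(L)|$, this process has finite variance and never dies out. So $\liminf t^{-1}\log A(t)\ge a$ a.s. The same bound holds for $\cP_1$, which dominates a delayed copy of $A$. Let $a\uparrow1/R$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $X(t)\ge0$ be non-decreasing and independent of $\tau$. Suppose that $\liminf t^{-1}\log X(t)\ge1/b>0$ a.s., and that $\E[X(\tau)^\theta]<\infty$ for $0<\theta<a$. Then $X(\tau)$ has tail exponent in $[a,b]$.
\end{lemma}

\begin{proof}
The upper bound on the tail is Markov's inequality. For the lower bound, fix $b'>b$ and put $t=b'\log x$. Then $\pr(X(\tau)\ge x)\ge\pr(\tau\ge t)\,\pr(X(t)\ge x)=x^{-b'}(1-o(1))$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:deg}]
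If $s_0\ne1$, then $R_->1$, and Proposition \ref{prop:W}(ii) gives
\begin{equation}\label{eq:s0}
\E[W_{s_0}(\tau)^\theta]<\infty\qquad\text{for }0<\theta<R_-.
\end{equation}
The same then holds for $D\le s_0W_{s_0}(\tau)$. If $s_0=1$, then $R_-=1$ and we use $\E[D]\le1$ instead. Now apply Lemma \ref{lem:tail} to $\cP_1$, using Proposition \ref{prop:W}(iii).
\end{proof}

\section{Proofs: Condensation and fixed vertex degree asymptotics}\label{sec:cond}

\begin{proof}[\bf Proof of Theorem \ref{thm:fixed}]
(a) Let $D(\by)$ be the root degree of $\Phi(\by)$. Counting the children of non-root vertices with Lemma \ref{lem:key} gives
\[
X_n:=1-\frac{\deg(v_0,n)}n=\sum_\by\frac{N_n(\by)}n\,D(\by).
\]
We know that $\sum_\by\nu(\by)D(\by)=q_*$. So Fatou's lemma gives $\liminf X_n\ge q_*$ a.s., while \eqref{eq:mean} gives $\E X_n\le(1+1/n)q_*$. By bounded convergence,
\[
\E|X_n-q_*|=\E[X_n-q_*]+2\,\E(q_*-X_n)^+\le q_*/n+o(1).
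\]

(b) Let $k\ge1$. By Lemma \ref{lem:key}, $\cT_n^{v_k}$ is a copy of the process $\cT^*$ observed at time $\sigma_n-\sigma_k$. By \eqref{eq:clock}, this time differs from $\log n$ by an a.s.\ convergent sequence. Proposition \ref{prop:W} gives, almost surely,
\[
e^{t/R-o(t)}\le\cP_1(t)\le s_0W_{s_0}(t)=O(e^{t/R}),
\]
and the claim follows. If $k=0$ and $\E[Z]\le1$, then $s_0\ge1$. The root degree of $\cT(t)$ lies between $\cP_1(t)$ and $s_0\widetilde W_{s_0}(t)$, so the same argument applies.
\end{proof}

\section{Proofs: Height}\label{sec:height}

We need a tilted form of \eqref{eq:mto}. Suppose that $g(s)<\infty$. Under $\pr_s$, let the walk take the step $1-k$ with probability $p_ks^{k-1}/g(s)$, and let $\Pi$ be an independent Poisson process of rate $g(s)$. Then \eqref{eq:mto} becomes
\begin{equation}\label{eq:tilt}
\E\sum_{v\in\cY(t)}s^{-S(v)}F(S[v])=e^{g(s)t}\,\E_sF(S_0,\dots,S_{\Pi(t)}).
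\end{equation}
For $s<\max(1,s_0)$, the compound Poisson variable $S_{\Pi(t)}$ has finite positive variance and mean $t\,x(s)$, where $x(s)=-sg'(s)$.

On $(0,1)$, put $I(s)=x(s)\log(1/s)-g(s)$. Since $x'(s)=-\sum_k(k-1)^2p_ks^{k-2}<0$, we have
\[
I'(s)=x'(s)\log(1/s)<0,\qquad \kappa'(s)=-\frac{I(s)}{s\log^2s}.
\]
As $\kappa$ tends to infinity at both ends of $(0,1)$, it has a unique minimizer $s^*$. Moreover, $I(s^*)=0$ and $I>0$ on $(0,s^*)$.

Fix $\rho=s^*\wedge q_*$, and write $x=x(\rho)$ and $I=I(\rho)$. Then $I\ge0$ and $g(\rho)\ge1$, and at least one of these is an equality. So $x\log(1/\rho)=I+g(\rho)=(1+I)g(\rho)$, that is,
\begin{equation}\label{eq:speed}
\frac{x}{1+I}=\kappa(\rho).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:height}]
Let $\cH(t)$ be the height of $\cT(t)$, which is non-decreasing. By \eqref{eq:clock}, it suffices to show that $\cH(t)/t\to\kappa(\rho)$ a.s. Depths in the network satisfy $d(v_j)=\max\{d(U_j)+1-Z_j,\,1\}$. Iterating this gives, for $v\ne v_0$,
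\begin{equation}\label{eq:depth}
d(v)=1+\max_u\big(S(v)-S(u)\big),
\end{equation}
where $u$ runs over the non-root vertices of the line of $v$ in $\cY$. The recursion also gives $d(v)\ge S(v)-S(u)$ for every $u$ on this line, including the root.

\smallskip\noindent\textbf{Upper bound.}
Use \eqref{eq:depth}, bound the largest of the terms $\rho^{-(S(v)-S(u))}$ by their sum, and apply \eqref{eq:mto}. Since $g(\rho)\ge1$,
\[
\E\sum_{v\in\cT(t),\,v\ne v_0}\rho^{1-d(v)}\le\sum_{n\ge1}\frac{t^n}{n!}\sum_{j=0}^{n-1}g(\rho)^j\le te^{g(\rho)t}.
\]
So $\pr(\cH(t)\ge1+yt)\le te^{g(\rho)t}\rho^{yt}$. For $y>\kappa(\rho)$, this is summable over integer $t$. The Borel--Cantelli lemma and monotonicity give $\limsup\cH(t)/t\le\kappa(\rho)$ a.s.

\smallskip\noindent\textbf{Lower bound.}
Let $B(t)=\#\{v\in\cY(t):S(v)\ge xt\}$. By \eqref{eq:tilt} and the central limit theorem,
\[
\E B(t)\ge e^{g(\rho)t}\rho^{\,xt+\sqrt t}\;\pr_\rho\big(0\le S_{\Pi(t)}-xt\le\sqrt t\,\big)=e^{-It-o(t)}.
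\]
Given $\eps>0$, fix $L>0$ with $\E B(L)\ge e^{-(I+\eps)L}$. The sequence $(B(jL))_{j\ge0}$ dominates a Galton--Watson process with offspring distributed as $B(L)$. By \eqref{eq:gw}, there is $c_0>0$ such that
\[
\pr(B(jL)>0)\ge c_0e^{-(I+\eps)Lj}\qquad\text{for all }j.
\]

Consider the families founded at time $(I+3\eps)Lj$. Call a family \emph{successful} if, after a further time $Lj$, it contains a vertex whose position exceeds that of its founder by at least $xLj$. The probability that there are at least $e^{(I+2\eps)Lj}$ families and that none is successful is at most $\exp(-c_0e^{\eps Lj})$, which is summable in $j$. By the growth of the Yule process, a.s.\ there are that many families for all large $j$. Hence, almost surely,
\[
\cH\big((1+I+3\eps)Lj\big)\ge xLj\qquad\text{for all large }j.
\]
By monotonicity, $\liminf\cH(t)/t\ge x/(1+I+3\eps)$. Let $\eps\downarrow0$ and use \eqref{eq:speed}.
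\end{proof}

\section{Proofs: PageRank asymptotics}\label{sec:pr}

\begin{proof}[\bf Proof of Theorem \ref{thm:pr}]
The PageRank of a vertex is a function of its fringe, so the first assertion follows from Theorem \ref{thm:fringe}(a). Part (c) follows from Theorem \ref{thm:fixed}(a), because $R_{v_0,c}(n)\ge c(1-c)\deg(v_0,n)$.

Put $s=1/c>1$. Then $\cR_c=(1-c)W_s(\tau)$ and $R_{v_0,c}(n)=(1-c)\widetilde W_s(\sigma_n)$. For $k\ge1$, $R_{v_k,c}(n)$ is a copy of $(1-c)W_s$ observed at time $\sigma_n-\sigma_k$. By \eqref{eq:clock}, it is enough to study $W_s$ and $\widetilde W_s$.

\smallskip
(a) Here $s\ge s_0$, so
\[
c\,\cP_1\le W_s\le W_{s_0}\qquad\text{and}\qquad W_s\le\widetilde W_s\le\widetilde W_{s_0}.
\]
The growth bounds follow from parts (i) and (iii) of Proposition \ref{prop:W}. The tail bounds follow from Lemma \ref{lem:tail}. The moments it requires come from \eqref{eq:s0} if $s_0\ne1$, and from $\E W_s(\tau)=1/(1-cq_*)$ if $s_0=1$.

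\smallskip
(b) Here $1<s<s_0$. Write $\gamma=g(s)=cf(1/c)<1$. By Proposition \ref{prop:W}(i), both $e^{-\gamma t}W_s(t)$ and $e^{-\gamma t}\widetilde W_s(t)$ converge a.s.\ to finite limits. We show that the smaller limit, $\xi=\lim e^{-\gamma t}W_s(t)$, is a.s.\ positive.

Since $g'(s)<0$, the walk has positive drift under $\pr_s$. So \eqref{eq:tilt} gives
\[
e^{-\gamma t}\,\E W_s(t)\ge\pr_s(S_j>0\text{ for all }j\ge1)>0.
\]
The identity $(w+y)^2-w^2=2wy+y^2$ shows that \eqref{eq:mom} holds with $\theta=\theta'=2$ and $C=1$. As $\E W_{s^2}(t)\le\E W_s(t)\le e^{\gamma t}$, Gr\"onwall's inequality yields $\E[W_s(t)^2]\le2e^{2\gamma t}$. Thus $e^{-\gamma t}W_s(t)$ is uniformly integrable, and $\E\xi>0$.

The root of $\cY$ has infinitely many daughters of mark $0$. Each is a child of the root in $\cT^*$. Their fringes in $\cY$ are disjoint, so by Lemma \ref{lem:key} their fringes in $\cT^*$ evolve as independent copies of $\cT^*$. Almost surely one of these copies has a positive limit, and this forces $\xi>0$.

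Finally, apply Lemma \ref{lem:tail} to $W_s$, with the moments supplied by Proposition \ref{prop:W}(ii). It shows that $W_s(\tau)$ has tail exponent $1/\gamma$.
\end{proof}

\end{document}
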